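\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\fd}{\vec{\chi}_f}

\title{Polynomially Many Colors Do Not Suffice\\ for Triangle-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament with no directed triangle has no directed cycle, and one of its vertices beats all the others. How much of this survives if some pairs are nonadjacent, but no independent set has more than $\alpha$ vertices?

Harutyunyan, Le, Newman, and Thomass\'e showed that such a digraph can be partitioned into $2^{O(\alpha\log\alpha)}$ acyclic sets and dominated by $2^{O(\alpha\log\alpha)}$ vertices. They conjectured that both bounds can be made polynomial. We disprove the coloring conjecture: $2^{(1/2-o(1))\alpha}$ acyclic sets may be needed, even fractionally. We also prove that the worst-case fractional dichromatic number is $2^{\Theta(\alpha)}$. For domination, we reduce the bound to $\alpha^{O(\log\alpha)}$, and show that a polynomial bound would imply the Harutyunyan--McDiarmid conjecture for the directed triangle.

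The counterexample is elementary. The upper bounds use equilibrium lotteries, following the proof that elections have small Condorcet winning sets. To bound domination, we find a distribution over independent sets that is a best response to the vertices which escape its own samples.
\end{abstract}

\section{Introduction}

When every pair of alternatives is compared, cycles of length three are the only obstruction to a consistent ranking. A tournament without a directed triangle is a linear order. If some pairs are left uncompared, then forbidding triangles is a much weaker condition. For example, every orientation of a graph of large girth satisfies it. Such graphs have large independent sets, so one may hope that a digraph with no directed triangle and no large independent set is still close to a linear order.

Two parameters make this precise. The \emph{dichromatic number} $\dic(D)$, introduced by Neumann-Lara \cite{NL82}, is the least number of acyclic sets that partition the vertices of $D$. The \emph{domination number} $\gamma(D)$ is the least size of a set $S$ such that every vertex outside $S$ has an in-neighbor in $S$. Both are $1$ for a linear order. Throughout, digraphs are finite and have no loops or opposite arcs, \emph{triangle-free} means having no directed $3$-cycle, and $\alpha(D)$ is the independence number.

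Harutyunyan, Le, Newman, and Thomass\'e proved that a triangle-free digraph with $\alpha(D)\le\alpha$ satisfies $\dic(D)\le 35^{\alpha-1}\alpha!$ \cite{HLNT19} and $\gamma(D)\le\alpha\cdot\alpha!$ \cite{HLNT18}. They proposed that the truth is far smaller.

\begin{conjecture}[\cite{HLNT19}]\label{conj:color}
There is a constant $c$ such that every triangle-free digraph $D$ satisfies $\dic(D)\le\alpha(D)^c$.
\end{conjecture}

\begin{conjecture}[\cite{HLNT18}]\label{conj:dom}
There is a constant $c$ such that every triangle-free digraph $D$ satisfies $\gamma(D)\le\alpha(D)^c$.
\end{conjecture}

An acyclic digraph has an independent dominating set, so $\gamma(D)\le\alpha(D)\dic(D)$ and the first conjecture implies the second. The first would also settle the case of the directed triangle in a conjecture of Harutyunyan and McDiarmid, which is a directed form of the Erd\H{o}s--Hajnal conjecture.

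\begin{conjecture}[Harutyunyan--McDiarmid, see \cite{HLNT19}]\label{conj:hm}
There is $\varepsilon>0$ such that every triangle-free digraph on $n$ vertices has an acyclic set of size at least $n^{\varepsilon}$.
\end{conjecture}

\subsection{Our Contributions}

We disprove Conjecture~\ref{conj:color}. It fails already for the \emph{fractional} dichromatic number $\fd\le\dic$, whose worst-case growth we show to be exponential.

\begin{theorem}\label{thm:main}
Let $f(\alpha)$ be the supremum of $\fd(D)$ over triangle-free digraphs $D$ with $\alpha(D)\le\alpha$. For every integer $\alpha\ge1$,
\[
\frac{\lfloor 2^{\alpha/2}\rfloor}{\alpha+1}\;\le\; f(\alpha)\;\le\; 210^{\alpha-1}.
\]
\end{theorem}

In particular, the bound of \cite{HLNT19} on $\dic$ is optimal up to a logarithmic factor in the exponent. Theorem~\ref{thm:main} also shows that the inequality $\gamma\le\alpha\dic$ cannot yield a subexponential bound on domination. We obtain a quasi-polynomial bound by a different route.

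\begin{theorem}\label{thm:dom}
Every triangle-free digraph $D$ with $\alpha(D)\le\alpha$ satisfies $\gamma(D)\le(4\alpha)^{16\log_2\alpha}$.
\end{theorem}

We prove a more general statement (Theorem~\ref{thm:parts}) for the multipartite setting of Gy\'arf\'as, Simonyi, and T\'oth \cite{GST12}. It gives a quasi-polynomial bound for their problem of covering Gallai-colored graphs by monochromatic components (Appendix~\ref{sec:gallai}).

Theorem~\ref{thm:dom} does not settle Conjecture~\ref{conj:dom}. Our last result shows that this conjecture is at least as hard to prove as Conjecture~\ref{conj:hm}.

\begin{theorem}\label{thm:barrier}
Conjecture~\ref{conj:dom} implies Conjecture~\ref{conj:hm}. Moreover, there are triangle-free digraphs with $\alpha(D)\le\alpha$ and $\gamma(D)=\Omega(\alpha^2/\log\alpha)$.
\end{theorem}

\subsection{Technical Overview}

Our method comes from Charikar, Lassota, Ramakrishnan, Vetta, and Wang \cite{CLRVW25}, who proved that every election has a Condorcet winning set of size six. They build a lottery by letting the defender in a game copy the attacker's distribution. They then measure all objects by their \emph{rank} against this lottery, passed through an activation function. The equilibrium bounds ranks from above, sampling bounds them from below, and a successful attack would violate one of the two bounds. No union bound over attackers is needed. This suits our problem, in which the number of vertices is unrelated to $\alpha$.

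\paragraph{Copying the vertices that escape.}
Our committees are independent sets of size just over $\alpha/2$. Suppose a vertex has no out-neighbor in a committee $J$. Then either $J$ dominates it, or it lies in the common non-neighborhood of $J$, which has independence number at most $\alpha/2$. We can therefore recurse once we have a short list of committees that no vertex \emph{escapes} by pointing into all of them. Earlier bounds reduce $\alpha$ by one in each step of the recursion, and halving it is what gives a quasi-polynomial bound.

If every list can be escaped, we take the distribution $\mu$ of the escaping vertex as our reference lottery, and draw the list from best responses to $\mu$. This is circular, so we use a fixed point where \cite{CLRVW25} use minimax.

\paragraph{Ranks from paths of length two.}
If $u\to w\to z$, then $z$ cannot point to $u$. We give $J$ a high rank at $z$ when every member of $J$ reaches $z$ through a set of middle vertices of noticeable $\mu$-measure. The activation is a shifted ReLU, as in \cite{CLRVW25}, but here its role is to make the rank Lipschitz. Polynomially many samples then estimate the ranks at all vertices at once. An escaping vertex gives rank zero to every sampled committee, so the best responses have low rank. In the other direction, $\mu$ always spans many paths of length two. We use them to find a committee of high rank, unless their starting points lie in a few sets of independence number at most $\alpha/2$. Those sets are passed to the recursion.

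\paragraph{Coloring.}
The counterexample needs no equilibrium, though it imitates the escaping vertices above. We label the points of a line with the vertices of a random tournament. Arcs between different labels point from later vertices to earlier ones, and arcs within a label point forward. Independent sets then correspond to transitive subtournaments, while any three interleaved labels that form a directed triangle create a directed $6$-cycle. For the matching fractional upper bound, a maximal lottery finds a vertex whose in- and out-neighborhoods are both hard to color, at the loss of only a constant factor.

\subsection{Related Work}

\paragraph{Coloring dense digraphs.}
Berger et al.\ \cite{Heroes13} characterized the tournaments whose exclusion bounds the dichromatic number of a tournament, and \cite{HLNT19} extended this to digraphs of bounded independence number. Both arrange the vertices along a chain of sets that are hard to color. Section~\ref{ssec:upper} is a version of their argument. Scott and Seymour \cite{SS16} noted that in tournaments one can pass from out-neighborhoods to the whole vertex set for the fractional chromatic number, and Claim~\ref{claim:pivot} rests on the same principle.

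\paragraph{Lotteries and domination.}
The fractional domination number of any digraph is at most $2\alpha$ \cite{HLNT18}, so the difficulty in Theorem~\ref{thm:dom} lies in rounding. Bousquet, Lochet, and Thomass\'e \cite{BLT19} round lotteries using paths of length two in their proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture. Bourneuf, Charbit, and Thomass\'e \cite{BCT25} use margins to avoid union bounds, and bound the domination number of a tournament in terms of its fractional dichromatic number. Colinot and Newman \cite{CN26} also study domination through elections. Their fixed-point proof for the Sands--Sauer--Woodrow problem answers each tuple of vertices with a vertex that it fails to reach, a device that we also use. Fixed-point equilibria likewise underlie the improvement of \cite{CLRVW25} to five candidates by Song, Nguyen, and Lin \cite{SNL26}.

\paragraph{Lower bounds.}
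Our constructions consist of many transitive tournaments joined according to a pattern, as does the lower bound of Beaudou, Devroye, and Hahn \cite{BDH19} for arc-colored tournaments. Theorem~\ref{thm:barrier} also uses the digraphs of Anbalagan et al.\ \cite{AHLNVW15}, which appear in \cite{CLRVW25} as an obstacle to a graph-theoretic approach to Condorcet winning sets.

\section{Preliminaries and Notation}

\paragraph{Digraphs.}
We write $V$ for the vertex set, $u\to v$ for an arc, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods of $v$. The \emph{closed non-neighborhood} of $v$ is $M(v):=V\setminus(N^+(v)\cup N^-(v))$, which contains $v$. A set is \emph{acyclic} if it induces no directed cycle. For a real $x$, let $(x)_+:=\max(x,0)$.

\paragraph{Fractional coloring.}
For $U\subseteq V$, let $\fd(U)$ be the least total weight that can be placed on acyclic subsets of $U$ so that every vertex of $U$ receives weight at least $1$. This is monotone in $U$, and we use three further properties.
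\begin{itemize}
\item[(F1)] If every acyclic subset of $U$ has at most $a$ vertices, then $\fd(U)\ge|U|/a$.
\item[(F2)] If $\lambda_i\ge0$ and $\sum_{i:v\in U_i}\lambda_i\ge1$ for all $v\in U$, then $\fd(U)\le\sum_i\lambda_i\fd(U_i)$.
\item[(F3)] If $U_1,\dots,U_r$ are disjoint and no arc goes from $U_j$ to $U_i$ for $i<j$, then $\fd(\bigcup_iU_i)=\max_i\fd(U_i)$.
\end{itemize}
The first two are immediate. For the third, $\fd(U)\le k$ holds exactly when some random acyclic set contains each vertex of $U$ with probability at least $1/k$. A union of such sets, one in each $U_i$, is acyclic.

\paragraph{Equilibria.}
The minimax theorem, applied to a skew-symmetric matrix, gives a \emph{maximal lottery} \cite{Fis84} on any nonempty $U\subseteq V$. This is a distribution $p$ on $U$ with $p(N^+(x))\le p(N^-(x))$, and hence $p(N^+(x))\le\frac12$, for every $x\in U$.

We also use Kakutani's theorem \cite{Kak41}. If $X\subseteq\mathbb R^d$ is nonempty, compact, and convex, and $\Phi$ assigns to each $x\in X$ a nonempty convex set $\Phi(x)\subseteq X$ and has a closed graph, then some $x$ satisfies $x\in\Phi(x)$.

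\paragraph{Sampling.}
The following consequence of standard Rademacher bounds replaces a union bound over vertices.

\begin{fact}\label{fact:sample}
Let $\mathcal Y$ be a finite nonempty subset of the unit ball of a Euclidean space. Let $\xi$ be a random variable with finite support, which determines a real number $c(\xi)$ and vectors $x_1(\xi),\dots,x_d(\xi)$ in that ball. For an $L$-Lipschitz function $\psi\colon\mathbb R\to\mathbb R$, put
\[
F_y(\xi):=\Big(c(\xi)-\sum_{j=1}^d\psi\big(\langle x_j(\xi),y\rangle\big)\Big)_+ .
\]
If $\xi_1,\dots,\xi_k$ are independent copies of $\xi$, then
\[
\E\,\max_{y\in\mathcal Y}\Big(\E_\xi F_y(\xi)-\frac1k\sum_{i=1}^kF_y(\xi_i)\Big)\le\frac{2dL}{\sqrt k}.
\]
\end{fact}

\begin{proof}
For finite $A\subseteq\mathbb R^k$, let $R(A):=\E_\sigma\max_{a\in A}\frac1k\sum_i\sigma_ia_i$, where the $\sigma_i$ are independent uniform signs. We use three results from \cite[Chapter 26]{SB14}.
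\begin{itemize}
\item \emph{Symmetrization:} the left side is at most $2\E R(\{(F_y(\xi_i))_i:y\in\mathcal Y\})$.
\item \emph{Contraction:} applying a $K$-Lipschitz function in each coordinate, possibly a different one in each, multiplies $R$ by at most $K$.
\item \emph{Linear classes:} $R(\{(\langle b_i,y\rangle)_i:y\in\mathcal Y\})\le1/\sqrt k$ for any $b_1,\dots,b_k$ in the unit ball.
\end{itemize}
Contraction removes the $1$-Lipschitz maps $s\mapsto(c(\xi_i)-s)_+$. The maximum of the remaining sum over $j$ is at most the sum of the $d$ maxima. Each of these contributes at most $L/\sqrt k$, by contraction and the bound for linear classes.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The two bounds come from the following two lemmas.

\begin{lemma}[Acyclic sets are small]\label{lem:construction}
Let $a,m,N$ be positive integers with $m\le2^{a/2}$. There is a triangle-free digraph $D$ on $mN$ vertices with $\alpha(D)\le a$ in which every acyclic set has at most $m+a(N-1)$ vertices.
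\end{lemma}

\begin{lemma}[Non-neighborhoods control the digraph]\label{lem:upper}
Let $D$ be triangle-free and let $k\ge1$. If $\fd(M(v))\le k$ for every vertex $v$, then $\fd(D)\le210k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:construction} and~\ref{lem:upper}]
Apply Lemma~\ref{lem:construction} with $a=\alpha$ and $m=N=\lfloor2^{\alpha/2}\rfloor$. The digraph has $m^2$ vertices, and its acyclic sets have size at most $(\alpha+1)m$. The lower bound follows from (F1).

For the upper bound we use induction. When $\alpha=1$, the digraph is a triangle-free tournament and so is acyclic. When $\alpha\ge2$, each set $M(v)\setminus\{v\}$ has independence number at most $\alpha-1$, and $v$ is isolated in $M(v)$. Hence $\fd(M(v))\le210^{\alpha-2}$, and Lemma~\ref{lem:upper} applies.
\end{proof}

\subsection{Lemma~\ref{lem:construction}: Acyclic Sets are Small}

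\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Following Erd\H{o}s and Moser \cite{EM64}, we first choose a tournament $T$ on $m$ vertices with no transitive subtournament on $a+1$ vertices. One exists because, in a uniformly random tournament, the expected number of such subtournaments is
\[
m(m-1)\cdots(m-a)\,2^{-\binom{a+1}2}<\big(m\,2^{-a/2}\big)^{a+1}\le1.
\]
Call the vertices of $T$ \emph{labels}. Let $V=\{1,\dots,mN\}$, and divide it into $N$ \emph{blocks} of $m$ consecutive integers. Give each $i\in V$ a label $c(i)$ so that every label appears once in each block. For $i<j$, put
\[
i\to j\quad\text{if }c(i)=c(j),\qquad\qquad j\to i\quad\text{if }c(j)\to c(i)\text{ in }T.
\]
In the remaining case, where $c(i)\to c(j)$ in $T$, the two vertices are nonadjacent. Table~\ref{tab:example} illustrates the rule.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc|ccc}
\hline
Vertex & 1 & 2 & 3 & 4 & 5 & 6\\
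Label & $x$ & $y$ & $z$ & $x$ & $y$ & $z$\\
Out-neighbors & 4 & 5 & 1, 6 & 2 & 3 & 1, 4\\
\hline
\end{tabular}
\caption{Two blocks with labels $x\to y\to z\to x$. The digraph is triangle-free, but contains the cycle $1\to4\to2\to5\to3\to6\to1$.}
\label{tab:example}
\end{table}

\emph{There is no directed triangle.} On three vertices with one label, every arc increases the index. On three vertices with distinct labels, every arc decreases it. A directed triangle with exactly two labels would need arcs in both directions between these labels, which $T$ does not have.

\emph{Independent sets have size at most $a$.} The vertices of an independent set have distinct labels, and $c(i)\to c(j)$ for any two of them with $i<j$. Their labels therefore form a transitive subtournament of $T$.

\emph{Acyclic sets are small.} Let $A$ be acyclic. For $1\le r<N$, let $L_r$ be the set of labels that occur in $A$ both in the first $r$ blocks and in the last $N-r$ blocks. Suppose that $L_r$ contains a directed triangle $c_1\to c_2\to c_3\to c_1$ of $T$. For each $s$, choose $i_s,j_s\in A$ with label $c_s$ and $i_s\le rm<j_s$. Then
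\[
i_1\to j_1\to i_2\to j_2\to i_3\to j_3\to i_1
\]
is a directed cycle in $A$, a contradiction. So $L_r$ is transitive in $T$, and $|L_r|\le a$.

At most $m$ vertices of $A$ are the last in $A$ with their label. Every other vertex of $A$ lies in some block $r<N$ and has its label in $L_r$. Therefore $|A|\le m+a(N-1)$.
\end{proof}

\subsection{Lemma~\ref{lem:upper}: Non-neighborhoods Control the Digraph}\label{ssec:upper}

In this subsection, $D$ and $k$ are as in Lemma~\ref{lem:upper}. We first use a maximal lottery to split any set that is hard to color.

\begin{claim}\label{claim:pivot}
Let $\theta\ge0$. If $\fd(U)>4(\theta+k)$, then some $v\in U$ satisfies both $\fd(U\cap N^+(v))>\theta$ and $\fd(U\cap N^-(v))>\theta$.
\end{claim}

\begin{proof}
Let $U^+$ be the set of $v\in U$ with $\fd(U\cap N^+(v))\le\theta$. If $U^+$ is nonempty, draw $v$ from a maximal lottery on it. Each $x\in U^+$ points to $v$ with probability at most $\frac12$, so it lies in $(U\cap N^+(v))\cup M(v)$ with probability at least $\frac12$. This set always has fractional dichromatic number at most $\theta+k$. By (F2), $\fd(U^+)\le2(\theta+k)$.

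Reversing all arcs gives the same bound for the set $U^-$ defined using in-neighborhoods. Thus $U\ne U^+\cup U^-$, and any vertex of $U$ outside this union has both properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Call a set $U$ \emph{heavy} if $\fd(U)>3k$. Three closed non-neighborhoods cannot cover a heavy set, so any three vertices have a common neighbor in it. We may assume that $V$ is heavy.

Introduce two formal endpoints $s,t\notin V$, with $s\to x\to t$ for all $x\in V$ and $M(s)=M(t)=\varnothing$. Let $I(u,v):=\{x\in V:u\to x\to v\}$. A \emph{chain} is a sequence $s=v_0,v_1,\dots,v_r=t$, with $v_1,\dots,v_{r-1}\in V$, such that each of the sets
\[
I_i:=I(v_i,v_{i+1}),\qquad 0\le i<r,
\]
is heavy. The sequence $s,t$ is a chain. Every chain has the following two properties.

\medskip
(a) \emph{If $i<j$, then no arc goes from $I_j$ to $I_i$.}

Let $x\in I_i$ and $y\in I_j$. If $j=i+1$, then $x\to v_j\to y$. Otherwise, take a common neighbor $z\in I_{i+1}$ of $x$ and $y$. Induction on $j-i$ gives $x\to z\to y$. In both cases, an arc $y\to x$ would complete a directed triangle.

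\medskip
(b) \emph{A vertex with an in-neighbor in $I_j$ has no out-neighbor in $I_i$ for $i\le j-2$.}

Suppose that $y'\to x\to y$ with $y'\in I_j$ and $y\in I_i$. Take a common neighbor $z\in I_{i+1}$ of $x$, $y$, and $y'$. By (a), $y\to z\to y'$. If $z\to x$, then $x,y,z$ is a directed triangle. If $x\to z$, then $x,z,y'$ is one.

\medskip
The vertices of a chain are distinct. Indeed, suppose $v_i=v_j$ with $1\le i<j<r$. As $I_i$ is nonempty, $j\ge i+2$. Take $x\in I_i$ and a neighbor $y\in I_{j-1}$ of $x$. By (a), $x\to y\to v_j=v_i\to x$, a contradiction. We may therefore fix a longest chain.

Let $\pi(x)$ be the largest $j$ such that $x$ has an in-neighbor in $I_j$, with $\pi(x)=0$ if there is none. Let $Z_j:=\{x\in V:\pi(x)=j\}$. Suppose $\pi(y)\ge\pi(x)+3$, and take a common neighbor $z\in I_{\pi(x)+1}$ of $x$ and $y$. The definition of $\pi(x)$ gives $x\to z$, and (b) gives $z\to y$. So there is no arc $y\to x$. Grouping the sets $Z_j$ by the residue of $j$ modulo $3$ and applying (F2) and (F3), we get
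\begin{equation}\label{eq:zones}
\fd(D)\le3\max_j\fd(Z_j).
\end{equation}

Fix $j$ and let $j':=\min(j+2,r)$. We claim that
\begin{equation}\label{eq:zone-cover}
Z_j\subseteq M(v_j)\cup M(v_{j'})\cup I(v_j,v_{j'}).
\end{equation}
Let $x\in Z_j$ be adjacent to both $v_j$ and $v_{j'}$. If $j=0$, then $v_j\to x$ by convention. Otherwise $v_j\to y\to x$ for some $y\in I_j$, which forces $v_j\to x$. Similarly, if $j'=r$, then $x\to v_{j'}$ by convention. Otherwise $x$ has a neighbor $y\in I_{j+1}$, and it is an out-neighbor because $\pi(x)=j$. Then $x\to y\to v_{j+2}$ forces $x\to v_{j'}$. This proves \eqref{eq:zone-cover}.

Finally, suppose that $U:=I(v_j,v_{j'})$ has $\fd(U)>68k$. Claim~\ref{claim:pivot} with $\theta=16k$ gives $w_1\in U$ for which both $U\cap N^-(w_1)$ and $U\cap N^+(w_1)$ have $\fd>16k$. Apply the claim again inside $U\cap N^+(w_1)$, with $\theta=3k$, to get a vertex $w_2$. The three sets $I(v_j,w_1)$, $I(w_1,w_2)$, and $I(w_2,v_{j'})$ are heavy. The chain has at most one vertex strictly between $v_j$ and $v_{j'}$, and putting $w_1,w_2$ there instead gives a longer chain. This is a contradiction.

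Hence $\fd(Z_j)\le70k$ by \eqref{eq:zone-cover}, and $\fd(D)\le210k$ by \eqref{eq:zones}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dom}}

We prove the following statement. Theorem~\ref{thm:dom} is the case in which every part is a single vertex.

\begin{theorem}\label{thm:parts}
Let $D$ be a triangle-free digraph whose vertices are partitioned into parts, so that every independent set meets at most $\alpha$ parts. Then some union of at most $B(\alpha):=(4\alpha)^{16\log_2\alpha}$ parts is a dominating set.
\end{theorem}

Fix such a digraph with $\alpha\ge2$, and set
\[
h:=\lfloor\alpha/2\rfloor+1,\qquad q:=2\alpha+1,\qquad \beta:=\frac1{2q^3},\qquad \delta:=\frac\beta h,\qquad k:=\Big(\frac{8h^2}{\beta^2}\Big)^2=2^{10}h^4q^{12}.
\]
A \emph{committee} is an independent set of $h$ vertices from $h$ different parts. A set of vertices is \emph{thin} if it contains no committee, that is, if its independent subsets meet at most $\lfloor\alpha/2\rfloor$ parts. Each part is thin, since $h\ge2$. A \emph{discard set} is a union of at most $k$ thin sets. A vertex \emph{escapes} a list of committees if it has an out-neighbor in every committee on the list.

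\begin{lemma}[Halving]\label{lem:halving}
There are a discard set $C$ and a list of at most $k$ committees such that no vertex outside $C$ escapes the list.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:parts} assuming Lemma~\ref{lem:halving}]
We use induction on $\alpha$. Chv\'atal and Lov\'asz \cite{CL74} proved that every digraph has an independent set $Q$ from which every vertex is reachable by a directed path with at most two arcs. When $\alpha=1$, the set $Q$ lies in one part, and each vertex $z$ outside this part is adjacent to all of $Q$. A path $u\to w\to z$ with $u\in Q$ then forces $u\to z$. So this part dominates $D$, and $B(1)=1$.

Now let $\alpha\ge2$, and take $C$ and the list from Lemma~\ref{lem:halving}. For a committee $J$, let $X(J)$ consist of the vertices that have no neighbor in $J$ and lie in no part that meets $J$. This set is thin: a committee in it would form, together with $J$, an independent set meeting $2h>\alpha$ parts.

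Each vertex outside $C$ has no out-neighbor in some listed committee $J$. It therefore lies in a part that meets $J$, has an in-neighbor in $J$, or belongs to $X(J)$. Take the at most $kh$ parts that meet the listed committees. The vertices that these fail to dominate are covered by at most $2k$ thin sets, and we apply induction to the digraph induced by each of them.

The function $B$ is increasing on $[1,\infty)$, and $h\le2\lfloor\alpha/2\rfloor\le2B(\lfloor\alpha/2\rfloor)$. The number of parts used is thus at most
\[
kh+2kB(\lfloor\alpha/2\rfloor)\le4kB(\alpha/2)\le4k\,(4\alpha)^{16(\log_2\alpha-1)}.
\]
Since $h\le\alpha$ and $q\le3\alpha$, we have $4k\le6^{12}\alpha^{16}\le(4\alpha)^{16}$. The total is at most $B(\alpha)$.
\end{proof}

To prove Lemma~\ref{lem:halving}, we measure committees against a reference distribution on vertices.

\begin{definition}\label{def:rank}
Given a distribution $\mu$ on $V$, define for $u,z\in V$
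\[
\kappa(u,z):=\mu\big(N^+(u)\cap N^-(z)\big)\qquad\text{and}\qquad r_u(z):=\Big(1-\frac{\kappa(u,z)}\delta\Big)_+.
\]
The \emph{rank} of a committee $J$ at a vertex $z$, and its \emph{average rank}, are
\[
\rank^\mu_z(J):=\Big(1-\sum_{u\in J}r_u(z)\Big)_+\qquad\text{and}\qquad \rank^\mu(J):=\E_{z\sim\mu}\rank^\mu_z(J).
\]
Let $P_\mu(u):=\E_{z\sim\mu}\kappa(u,z)$ be the density of paths of length two that start at $u$. The \emph{weight} of $u$ is $W_\mu(u):=P_\mu(u)+\mu(V_u)$, where $V_u$ is the part containing $u$.
\end{definition}

Triangle-freeness enters through a single observation. If $z\to u$, then $\kappa(u,z)=0$ and $r_u(z)=1$. Consequently,
\begin{equation}\label{eq:zero}
\rank_z^\mu(J)=0\quad\text{whenever $z$ has an out-neighbor in $J$.}
\end{equation}

The bound on independent sets ensures that weights are not all small.

\begin{claim}\label{claim:paths}
Every distribution $\mu$ on $V$ satisfies $\E_{u\sim\mu}W_\mu(u)\ge2\beta$.
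\end{claim}

\begin{proof}
Any $q$ vertices from different parts contain a directed path with two arcs. Otherwise, those with no in-neighbor among the $q$ vertices would form an independent set, and so would the rest. One of these two sets would meet $\alpha+1$ parts.

Draw $q$ vertices independently from $\mu$. Either two of them lie in the same part, or three of them form a directed path. By the union bound,
\[
1\le q^2\E_{u\sim\mu}\mu(V_u)+q^3\E_{u\sim\mu}P_\mu(u)\le q^3\E_{u\sim\mu}W_\mu(u).\qedhere
\]
\end{proof}

The next two lemmas bound ranks from opposite sides.

\begin{lemma}[Escaping vertices give low ranks]\label{lem:low}
Let $\mu$ be a distribution on $V$, and let $J_1,\dots,J_k$ be independent samples from a distribution $\Delta$ on committees. Let $z$ be a random vertex, arbitrarily correlated with these samples, that always escapes them. Then
\[
\E_z\Big[\sum_J\Delta(J)\rank_z^\mu(J)\Big]\le\frac\beta4.
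\]
\end{lemma}

\begin{lemma}[A committee has high rank]\label{lem:high}
For every distribution $\mu$ on $V$, either some committee $J$ has $\rank^\mu(J)\ge\beta/2$, or there is a discard set $C$ such that $W_\mu(u)<2\beta$ for all $u\notin C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:halving} assuming Lemmas~\ref{lem:low} and~\ref{lem:high}]
If $V$ is a discard set, take $C=V$ and the empty list. We may thus assume that committees exist and that every discard set is a proper subset of $V$. Suppose that the lemma fails. For each discard set $C$ and each $k$-tuple of committees, fix a vertex $z(C,J_1,\dots,J_k)\notin C$ that escapes the tuple.

Consider triples $(\mu,\Delta,\Gamma)$ of distributions on vertices, committees, and discard sets, respectively. They form a product of three simplices. Let $\Phi(\mu,\Delta,\Gamma)$ consist of the triples $(\mu',\Delta',\Gamma')$ for which
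\begin{itemize}
\item[(i)] $\mu'$ is the distribution of $z(C,J_1,\dots,J_k)$, where $C\sim\Gamma$ and $J_1,\dots,J_k\sim\Delta$ are independent;
\item[(ii)] $\Delta'$ is supported on committees $J$ that maximize $\rank^\mu(J)$;
\item[(iii)] $\Gamma'$ is supported on discard sets $C$ that minimize $\max_{u\notin C}W_\mu(u)$.
\end{itemize}
This set is nonempty and convex. The distribution in (i) is a polynomial function of $(\Delta,\Gamma)$. The objectives in (ii) and (iii) are continuous in $\mu$, and are optimized over fixed finite sets. So $\Phi$ has a closed graph, and Kakutani's theorem gives a fixed point $(\mu,\Delta,\Gamma)$.

At this fixed point, the escaping vertex has distribution $\mu$. Lemma~\ref{lem:low} therefore gives $\E_{J\sim\Delta}\rank^\mu(J)\le\beta/4$. By (ii), \emph{every} committee has average rank at most $\beta/4$.

The second alternative of Lemma~\ref{lem:high} must then hold. By (iii), every $C$ in the support of $\Gamma$ satisfies $\max_{u\notin C}W_\mu(u)<2\beta$. By (i), every vertex in the support of $\mu$ lies outside one of these sets. Hence $\E_{u\sim\mu}W_\mu(u)<2\beta$, contradicting Claim~\ref{claim:paths}.
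\end{proof}

In the two remaining proofs, we view functions on $V$ as vectors indexed by the support of $\mu$, with inner product $\langle f,g\rangle:=\sum_v\mu(v)f(v)g(v)$. Every function with values in $[0,1]$ lies in the unit ball.

\subsection{Lemma~\ref{lem:low}: Escaping Vertices Give Low Ranks}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
We have $\kappa(u,z)=\langle\mathbf 1_{N^+(u)},\mathbf 1_{N^-(z)}\rangle$. So $\rank_z^\mu(J)$ has the form in Fact~\ref{fact:sample}, with $\xi=J$, $c=1$, the $h$ vectors $\mathbf 1_{N^+(u)}$ for $u\in J$, the vector $y=\mathbf 1_{N^-(z)}$, and the $\frac1\delta$-Lipschitz function $\psi(s)=(1-s/\delta)_+$. It follows that
\[
\E\,\max_{v\in V}\Big(\sum_J\Delta(J)\rank_v^\mu(J)-\frac1k\sum_{i=1}^k\rank_v^\mu(J_i)\Big)\le\frac{2h}{\delta\sqrt k}=\frac\beta4.
\]
The maximum is at least the value at the escaping vertex $v=z$. For this vertex, the second sum vanishes by \eqref{eq:zero}.
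\end{proof}

\subsection{Lemma~\ref{lem:high}: A Committee Has High Rank}

For a committee to have high rank, its members must reach the \emph{same} vertices in two steps. We group vertices by a witness $w$ whose out-neighborhood they nearly all reach. The calculation showing that witnesses are plentiful is a form of dependent random choice \cite{FS11}.

\begin{proof}[Proof of Lemma~\ref{lem:high}]
For $u,w\in V$, define
\[
e(u,w):=\langle\mathbf 1_{N^+(w)},r_u\rangle\qquad\text{and}\qquad G(u,w):=\big(\mu(N^+(w))-h\,e(u,w)\big)_+.
\]
We call $w$ a \emph{witness} for $u$ if $G(u,w)\ge\beta/2$.

First, a committee $J$ whose members share a witness $w$ has high rank. Keeping only the terms with $z\in N^+(w)$, we get
\begin{equation}\label{eq:witness}
\begin{aligned}
\rank^\mu(J)&\ge\sum_{z\in N^+(w)}\mu(z)\Big(1-\sum_{u\in J}r_u(z)\Big)\\
&=\frac1h\sum_{u\in J}\big(\mu(N^+(w))-h\,e(u,w)\big)\ge\frac\beta2.
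\end{aligned}
\end{equation}

Next, we bound the average of $G(u,w)$ over $w\sim\mu$. By counting paths $u\to w\to z$ in two ways,
\[
\sum_{w\in N^+(u)}\mu(w)\,\mu(N^+(w))=P_\mu(u)
\]
and
\[
\sum_{w\in N^+(u)}\mu(w)\,e(u,w)=\sum_z\mu(z)\,\kappa(u,z)\,r_u(z)\le\frac\delta4,
\]
where we used $s(1-s/\delta)_+\le\delta/4$ for $s\ge0$. Since $G$ is nonnegative, we may drop the terms with $w\notin N^+(u)$ to obtain
\begin{equation}\label{eq:average}
\E_{w\sim\mu}G(u,w)\ge P_\mu(u)-\frac{h\delta}4=P_\mu(u)-\frac\beta4.
\end{equation}

We now choose a short list of witnesses that works for all $u$. Let $\ell:=(8h/\beta)^2=256h^2q^6$. The function $G$ has the form in Fact~\ref{fact:sample}, with $\xi=w$, $c=\mu(N^+(w))$, the single vector $\mathbf 1_{N^+(w)}$, the vector $y=r_u$, and $\psi(s)=hs$. Hence there are $w_1,\dots,w_\ell$ such that, for every $u\in V$,
\[
\frac1\ell\sum_{i=1}^\ell G(u,w_i)\ge\E_{w\sim\mu}G(u,w)-\frac{2h}{\sqrt\ell}\ge P_\mu(u)-\frac\beta2.
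\]
The last step uses \eqref{eq:average}. In particular, every $u$ with $P_\mu(u)\ge\beta$ has a witness among $w_1,\dots,w_\ell$.

Let $A_i$ be the set of vertices for which $w_i$ is a witness. If some $A_i$ contains a committee, then \eqref{eq:witness} gives the first alternative. Otherwise every $A_i$ is thin. Let $C$ be the union of $A_1,\dots,A_\ell$ and all parts of $\mu$-measure at least $\beta$. This is a union of at most $\ell+1/\beta\le k$ thin sets. Each $u\notin C$ has $P_\mu(u)<\beta$ and $\mu(V_u)<\beta$, so $W_\mu(u)<2\beta$.
\end{proof}

\section{Discussion}

The earlier bounds for coloring and dominating triangle-free digraphs were both factorial, and both were expected to be polynomial. Our results separate the two problems: coloring can require exponentially many acyclic sets, while quasi-polynomially many vertices always dominate. Several questions remain.

\paragraph{Integral colorings.}
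The worst-case dichromatic number lies between $2^{(1/2-o(1))\alpha}$ and the bound $35^{\alpha-1}\alpha!$ of \cite{HLNT19}. We do not know whether it is $2^{O(\alpha)}$. Claim~\ref{claim:pivot} is the only step of Section~\ref{ssec:upper} that needs fractional colorings, so an integral version with any absolute constant would suffice.

\paragraph{Polynomial domination.}
Conjecture~\ref{conj:dom} remains open. By Theorem~\ref{thm:barrier}, it offers a route to Conjecture~\ref{conj:hm} that survives our counterexample. It would be interesting to know whether these two conjectures are equivalent.

\paragraph{Algorithms.}
For fixed $\alpha$, exhaustive search finds the dominating set of Theorem~\ref{thm:dom} in polynomial time. Our proof uses a fixed point, and we do not know how to find a set of comparable size in time polynomial in both $|V|$ and $\alpha^{\log\alpha}$.

\appendix

\section{Covering Gallai-colored graphs}\label{sec:gallai}

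An edge coloring of an undirected graph, with any number of colors, is a \emph{Gallai coloring} if no triangle has three different colors. Gy\'arf\'as, Simonyi, and T\'oth \cite{GST12} showed that the number of monochromatic components needed to cover such a graph is bounded in terms of its independence number. Their bound is superexponential. Combining their reduction with Theorem~\ref{thm:parts} gives the following.

\begin{corollary}
The vertices of a Gallai-colored graph with independence number at most $\alpha$ can be covered by at most $\alpha(4\alpha)^{16\log_2\alpha}$ monochromatic connected subgraphs, where single vertices are allowed.
\end{corollary}

\begin{proof}
The closed neighborhoods of the vertices in a maximal independent set cover the graph. It suffices to cover the closed neighborhood of one non-isolated vertex $v$ with $B(\alpha)$ subgraphs.

Partition the neighbors of $v$ into parts $A_i$, according to the color $i$ of their edge to $v$. An edge between different parts $A_i$ and $A_j$ has color $i$ or $j$. Orient it from $A_i$ to $A_j$ if it has color $i$, and delete all edges inside parts. A directed triangle would meet three parts and have three different colors, so the resulting digraph is triangle-free. Its independent sets meet at most $\alpha$ parts, since no edge between parts was deleted.

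By Theorem~\ref{thm:parts}, at most $B(\alpha)$ parts dominate this digraph. Each such part $A_i$, together with $v$ and the out-neighbors of $A_i$, is connected in color $i$.
\end{proof}

\section{Lower bounds for domination}

We use the following theorem of Anbalagan et al.\ \cite{AHLNVW15}. For every $n$, there is a finite digraph $H$ with no directed cycle of length at most $n$, in which every set of at most $n$ vertices has a common in-neighbor.

\begin{lemma}\label{lem:transfer}
Let $G$ be a triangle-free digraph on $n$ vertices whose acyclic sets have size at most $a$. There is a triangle-free digraph $D$ with $\alpha(D)\le a$ and $\gamma(D)\ge n$.
\end{lemma}

\begin{proof}
Take $H$ as above, and let $D$ have vertex set $V(G)\times V(H)$. Make each fiber $\{u\}\times V(H)$ a transitive tournament. Between fibers, put $(u,x)\to(v,y)$ exactly when $u\to v$ in $G$ and there is no arc $y\to x$ in $H$.

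A directed triangle in $D$ cannot lie in one fiber. If it met two fibers, $G$ would have opposite arcs, and if it met three, $G$ would have a directed triangle. So $D$ is triangle-free.

An independent set of $D$ has at most one vertex in each fiber. Suppose it contains $(u_1,x_1),\dots,(u_r,x_r)$, where $u_1\to\dots\to u_r\to u_1$ is a cycle of $G$. Independence forces $x_{i+1}\to x_i$ in $H$ for every $i$, with indices modulo $r$. This closed walk contains a directed cycle of length at most $n$, which is impossible. So the independent set projects to an acyclic set of $G$, and $\alpha(D)\le a$.

Finally, a set $S$ of fewer than $n$ vertices misses some fiber $\{v\}\times V(H)$. Let $y$ be a common in-neighbor of the second coordinates of $S$. Then $(v,y)$ is not in $S$ and has no in-neighbor in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose that Conjecture~\ref{conj:dom} holds with exponent $c$. By Lemma~\ref{lem:transfer}, a triangle-free digraph on $n$ vertices whose largest acyclic set has size $a$ satisfies $n\le a^c$. This is Conjecture~\ref{conj:hm} with $\varepsilon=1/c$.

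For the second statement, let $\alpha\ge4$. Apply Lemma~\ref{lem:construction} with $m=\lfloor\alpha/2\rfloor$, $a=\lceil2\log_2m\rceil$, and $N=\lceil m/a\rceil$. The resulting digraph has at least $m^2/a=\Omega(\alpha^2/\log\alpha)$ vertices, and its acyclic sets have size at most $m+a(N-1)\le2m\le\alpha$. Applying Lemma~\ref{lem:transfer} to it gives the required digraph.
\end{proof}

\end{document}
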